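# One Random Bit Tempers the Lasso

Claude

*Autonomous unpublished manuscript*

## Abstract

The regularization path of the Lasso can have exponentially many linear segments. Li and Singer showed that Gaussian noise in the design reduces this number to a polynomial. Their proof needs noise with a bounded density, which the noise in digital data does not have.

We remove this requirement. If the entries of an $n\times d$ design with $n\ge d$ receive independent noise of any non-degenerate law, even one random sign each, then the entire exact path has polynomially many segments with high probability. When $d$ is any polynomial in $n$, the same holds for all segments with at most $cn$ active variables. Some such restriction is necessary. For $d=n^{1+\epsilon}$, a design perturbed by random signs can have $n^{\Omega(\log n)}$ segments, and $\Theta(\log n)$ random bits per entry are necessary and sufficient for polynomially many segments per doubling of the regularization value. The main tool is a cutting lemma that controls how a discrete random hyperplane meets a Lasso path at all scales at once.

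## 1 Introduction

The Lasso [17] is least squares regression with a $1$-norm penalty. Its solution is piecewise linear in the regularization value, and homotopy methods [4, 11] compute all solutions by visiting the linear segments in order. Their cost is therefore governed by the number of segments. This number is small in experiments, but Mairal and Yu [9] constructed problems with $d$ variables and $(3^d+1)/2$ segments.

Li and Singer [8] explained the gap by smoothed analysis [14]. They proved a polynomial bound, with high probability, when $n\ge d$ and the design is perturbed by Gaussian noise. Sharma [13, Theorem 5.9] recently obtained a sharper bound, in expectation, in the same model. Li and Singer list rounding errors among the sources of noise, and they state without proof that their analysis extends to sub-Gaussian laws. However, their argument needs the probability of a short interval to be proportional to its length. This fails for every law with an atom.

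The difficulty is a general one. Tao and Vu [15, 16] bounded the condition number under discrete noise. They identified smoothed complexity bounds under such noise as an important and largely open problem, and noted that it remains so when a proof uses continuity for more than conditioning. The Lasso path is such a case. Discrete noise leaves many variables exactly tied, and the unperturbed matrix may break these ties at arbitrarily small scales.

We solve this problem for the Lasso. Informally, our main result is the following.

> Let $X$ be an $n\times d$ matrix whose entries are independent and fluctuate at scale at least $\sigma$. Their means and their laws are otherwise arbitrary. Fix any target $y$. If $n\ge d$, then with high probability the exact Lasso path has a number of segments polynomial in $n$ and $1/\sigma$. If $d$ is polynomial in $n$, the same bound holds for the segments with at most $cn$ active variables.

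To our knowledge, no polynomial bound on the entire path for every fixed target was known even for a matrix of independent random signs. The second statement covers sparse solutions in high dimension, a setting that [8, 13] do not treat. We also show that universality fails beyond it: when $d=n^{1+\epsilon}$, noise with few random bits can leave the path superpolynomial. Our exponents are large constants, so for Gaussian noise and $n\ge d$ the earlier bounds remain quantitatively better.

As in [8], we remove a variable from the problem and use the randomness of its column. Sharma does this one column at a time and counts zero crossings with a Gaussian identity. Our new step replaces that identity. We cut the path into polynomially many arcs, each of which a fresh column crosses with small probability. The statement resembles the cuttings of computational geometry [2], but the hyperplanes here have a discrete law and the path may be exponentially long.

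## 2 Preliminaries

We write $X_j$ for column $j$ of $X$, and $X_S$ for the columns in $S$. For a set $R$ of rows, $X^R$ keeps those rows and $X^{-R}$ deletes them. Unmarked norms are Euclidean or spectral, and $s_q(A)$ is the $q$-th largest singular value of $A$.

Fix $y\ne0$. For $\lambda>0$ let

$$w[\lambda]\in\arg\min_w\ \tfrac12\|Xw-y\|^2+\lambda\|w\|_1,\qquad r[\lambda]=y-Xw[\lambda].$$

For a signed index $\iota=(j,\pm)$, put $X_\iota=\pm X_j$. Define the weight $w_\iota=(\pm w_j)_+$ and the slack $u_\iota=\lambda-\langle X_\iota,y-Xw\rangle$. The next two lemmas are standard; see [9, 18].

**Lemma 1.** A vector $w$ is optimal if and only if $u_\iota\ge0$ and $w_\iota u_\iota=0$ for every $\iota$. The vector $r[\lambda]/\lambda$ is the projection of $y/\lambda$ onto $\{\theta:\|X^\top\theta\|_\infty\le1\}$. In particular, $r[\lambda]$ is unique and piecewise affine.

**Lemma 2.** If the entries of $X$ have a joint density, then almost surely $X$ is *generic*: the solution is unique for every $\lambda$ and every subset of the columns. For generic $X$, the solution is continuous in $\lambda$, and each sign vector occupies an interval on which $w[\lambda]$ is affine.

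A *segment* is a maximal interval on which $r$ is affine, and a *breakpoint* separates two segments. Let $|\mathcal P|$ be the number of segments. When $X$ has full column rank, these are also the segments of $w$.

The *active set* is $\{j:|\langle X_j,r[\lambda]\rangle|=\lambda\}$. Let $|\mathcal P_k|$ be the number of segments having an interior point with at most $k$ active variables. For generic $X$, a *knot* is a point where the sign vector is not locally constant.

We also use the standard bound on hyperplane arrangements. Given $N$ affine functions on $\mathbb R^k$, the number of patterns recording which of them are positive is at most

$$\sum_{i\le k}\binom Ni\le(N+1)^k. \tag{1}$$

**Assumption 1 (Non-degeneracy).** The entries of $X$ are independent and $\mathbb E X_{ij}^2\le1$. For some $\sigma\in(0,1]$ and $p\in(0,1/2]$,

$$\Pr\big[|X_{ij}-z|<\sigma\big]\le1-p\qquad\text{for all }i,j\text{ and }z\in\mathbb R. \tag{2}$$

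The moment bound only fixes the scale. Adding independent fair signs $\pm\sigma$ to any fixed matrix gives (2) with $p=1/2$.

We fix an integer $a\ge1$ and assume $d\le n^a$. The constants $c,C>0$ depend only on $a$ and $p$, and may change from line to line. In the proofs, $n$ is larger than a constant of the same kind.

**Theorem 1 (The entire path).** Suppose Assumption 1 holds and $d\le n$. Let $\delta\in(0,1)$ and

$$\pi_{n,d}=Ce^{-cn}+\min\{Cn^{-1/2},\ d(1-p)^{n-d}\}.$$

With probability at least $1-\delta-\pi_{n,d}$,

$$|\mathcal P|\le\Big(\frac n{\delta\sigma}\Big)^C.$$

**Theorem 2 (High dimension).** Suppose Assumption 1 holds and $d\le n^a$. With probability at least $1-\delta-Ce^{-cn}$,

$$|\mathcal P_{cn}|\le\Big(\frac n{\delta\sigma}\Big)^C.$$

**Theorem 3 (The number of bits).** Let $X=\bar X+G$, where $\bar X$ has entries in $[-2,2]$. Let the entries of $G$ be independent and uniform on $2^b$ equally spaced points from $-\sigma$ to $\sigma$, with $\sigma\le1$.

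(a) Fix $\epsilon>0$ and let $d=\lceil n^{1+\epsilon}\rceil$. Suppose $\sigma\le1/\log_2d$ and $1\le b\le\frac16\log_2(d/n)$. There are $\bar X$ and $y$ for which, with probability $1-e^{-\Omega(n)}$, the path has $n^{\Omega_\epsilon((\log n)/b)}$ breakpoints in $[1/3,1/2]$.

(b) Suppose $2^b\ge4d$. For all $n,d,\bar X,y$ and $\lambda>0$, the expected number of breakpoints in $(\lambda,2\lambda)$ is $O(nd/\sigma)$.

## 3 Main Lemmas

Dividing $X$ by $\sigma$ does not change $|\mathcal P|$ or $|\mathcal P_k|$. Until Section 9, we therefore assume that the entries are independent and satisfy (2) with $\sigma=1$.

Let $m=\lfloor c_0n\rfloor$. The small constant $c_0$ and a large integer constant $D_0$ are chosen in Section 6. Set

$$q=2a+3,\qquad D=q+D_0+1,\qquad \ell=\lfloor m/D\rfloor,\qquad \eta=n^{-1/D}.$$

**Definition 1 (Regularity).** Let $\kappa\ge n^a$, and let $Z$ have $n$ rows and at most $n^a$ columns. We call $Z$ *weakly $\kappa$-regular* if:

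- **(R1)** $\|Z\|\le\kappa$.
- **(R2)** $\|Z^{-R}v\|\ge\|v\|/\kappa$ whenever $|R|=m$ and $v$ has at most $4m$ nonzero entries.

We call it *strongly $\kappa$-regular* if, in addition:

- **(R3)** $\|Zv\|\ge\|v\|/\kappa$ for all $v$.
- **(R4)** Whenever $|R|=m$ and $|F|=2m$, there is no $D_0$-dimensional subspace on which $\|(Z_F^R)^\top z\|\le\|z\|/\kappa$.

Both properties survive the deletion of columns.

**Theorem 4 (Expected complexity).** For every $\kappa\ge n^a$,

$$\mathbb E\big[|\mathcal P|\,\mathbf 1\{X\text{ strongly }\kappa\text{-regular}\}\big]\le\kappa^C,\qquad \mathbb E\big[|\mathcal P_{\ell-1}|\,\mathbf 1\{X\text{ weakly }\kappa\text{-regular}\}\big]\le\kappa^C.$$

**Lemma 3.** Let $\beta\ge1$ and $\kappa=(n\beta)^C$. The probability that $\|X\|\le\beta$ and $X$ is not weakly $\kappa$-regular is at most $Ce^{-cn}$. If $d\le n$, the corresponding probability for strong regularity is at most $\pi_{n,d}$.

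Theorems 1 and 2 follow directly. After rescaling, $\|X\|\le\beta=\sqrt{2nd/\delta}/\sigma$ except with probability $\delta/2$. Apply Lemma 3 with this $\beta$, then Theorem 4 and Markov's inequality.

The term $n^{-1/2}$ in $\pi_{n,d}$ comes only from (R3). Tao and Vu [16] show that if $N$ is a square random sign matrix and $\|M\|\le n^{O(1)}$, then for every $A$ there is a $B$ with $\Pr[s_n(M+N)\le n^{-B}]=O(n^{-A})$. So for sign noise of inverse polynomial size, the path is polynomial with probability $1-O(n^{-A})$, for any fixed $A$.

Section 5 collects small-ball estimates, and Section 6 proves Lemma 3. Section 7 proves the cutting lemma, from which Section 8 derives Theorem 4. Section 9 proves Theorem 3.

## 4 Proof sketch

Variable $j$ creates a knot only when the path *without* $j$ meets a hyperplane $\pm\langle X_j,r\rangle=\lambda$. That path is independent of $X_j$. Suppose we can cut it into $M$ arcs, each met with probability at most $1/(4d)$. Then the expected number $\Phi$ of knots satisfies $\Phi\le(M+\Phi)/2$, so $\Phi\le M$. Two questions arise in constructing the arcs.

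### What if a very short arc is met with large probability?

Shortening the arc need not help, because the hyperplane has a discrete law. Instead, we condition on the arc being met. We then give each point its own unit of length, namely a quantile of its distance to the conditioned hyperplane.

In these units, many points must lie near one subspace of constant dimension. Otherwise the hyperplane would satisfy too many independent constraints at once. The optimality conditions then force the path to be almost straight between two of these points. This shows that polynomially many cuts reduce the crossing probability by a factor $n^{-c}$. A constant number of rounds suffices.

### What if the residuals are sparse?

Sparse directions see too few noisy entries for this argument. When $d$ is close to $n$, the range of $X$ contains such directions. We therefore allow a second kind of progress, in which $\ell$ more weights keep a fixed nonzero sign along the arc. This can happen only $n/\ell=O(1)$ times. Accounting for these weights in the unit of length lets us exclude sparse directions by (R2) or (R4).

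## 5 Bounding small-ball probabilities

We use a consequence of Cramer's rule. If $Y$ is $N\times h$ with $N\ge h$, there is a set $R_0$ of $h$ rows such that

$$\text{every row of }Y\text{ is a combination of the rows of }Y^{R_0}\text{ with coefficients in }[-1,1]. \tag{3}$$

To find $R_0$, choose a basis of maximum volume among the rows and add arbitrary rows if needed. In particular, $\|Yv\|\le\sqrt{Nh}\,\|Y^{R_0}v\|$ for all $v$.

The next lemma gives versions of inequalities of Odlyzko [10] and Halász [6].

**Lemma 4.** Let $x\in\mathbb R^N$, with $N\le n$, have independent coordinates satisfying (2) with $\sigma=1$. Let $A$ be a fixed matrix with $N$ rows, $z$ a fixed vector, and $\gamma>0$.

(i) If $s_h(A)\ge n\gamma$, then $\Pr[\|A^\top x-z\|<\gamma]\le(1-p)^h$.

(ii) If $k\ge1$ and $s_h(A^{-R})\ge n\gamma$ whenever $|R|\le k$, then

$$\Pr[\|A^\top x-z\|\le\gamma]\le2\Big(\frac{36h}{pk}\Big)^{h/2}.$$

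*Proof.* Restrict $A$ to its top $h$ right singular vectors and apply (3). This gives a block $B$ of $h$ rows with $s_h(A^B)\ge\gamma$. Given the coordinates outside $B$, the event in (i) confines $x_B$ to an open ball of radius one. This proves (i).

For (ii), repeat the choice to obtain $L=\lfloor k/h\rfloor+1$ disjoint blocks of this kind. Let $\phi_i$ be the characteristic function of $x_i$, and let $g\sim\mathcal N(0,\gamma^{-2}I)$. The Fourier transform of the Gaussian and Hölder's inequality bound the probability by

$$e^{1/2}\,\mathbb E\,e^{-\|A^\top x-z\|^2/(2\gamma^2)}\le2\prod_B\Big(\mathbb E\prod_{i\in B}|\phi_i((Ag)_i)|^L\Big)^{1/L}.$$

The covariance of $A^Bg$ is at least the identity, so $A^Bg$ is a standard Gaussian plus an independent vector. It therefore suffices to show that $\mathbb E|\phi_i(s_0+g_0)|^L\le6/\sqrt{pL}$ for every $s_0$, where $g_0\sim\mathcal N(0,1)$.

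Let $\tilde x$ be the difference of two independent copies of $x_i$. Then $|\phi_i(s)|^2=\mathbb E\cos(s\tilde x)$ and $\Pr[|\tilde x|\ge1]\ge p$. By Jensen's inequality,

$$|\phi_i(s)|^L\le e^{-L(1-|\phi_i(s)|^2)/2}\le\mathbb E\big[e^{-pL(1-\cos s\tilde x)/2}\ \big|\ |\tilde x|\ge1\big].$$

When $|\tilde x|\ge1$, the density of $(s_0+g_0)\tilde x$ modulo $2\pi$ is less than one. Finally, $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$, which gives $\int_{-\pi}^{\pi}e^{-pL(1-\cos t)/2}\,dt\le6/\sqrt{pL}$. ∎

## 6 Bounding $\kappa$

We prove Lemma 3 by standard methods of discrete random matrix theory, going back to Komlós [7]. If $d<n$, append independent random sign columns and replace $\beta$ by $\beta+n$. We may thus assume $n\le d\le n^a$, with $d=n$ in the strong case. All bad events below are intersected with $\{\|X\|\le\beta\}$. We need two observations.

**Decoupling.** Suppose an $N\times h$ matrix $Y$ satisfies $\|Yv\|\le\epsilon\|v\|$ on a $k$-dimensional subspace. Take $R_0$ as in (3). Let the columns of $W$ be the $k$ lowest right singular vectors of $Y^{R_0}$, chosen by a fixed rule. Then every row $x$ of $Y$ satisfies $\|W^\top x\|\le\sqrt h\,\epsilon$. We take a union bound over $R_0$. For each fixed $R_0$, the remaining rows are independent of one another and of $W$.

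**Spreading.** Suppose $\|Y\|\le\beta$ and $\|Yv\|\ge\epsilon\|v\|$ for all $k$-sparse $v$, where $\epsilon\le1$. Then any unit vector $v$ with $\|Yv\|\le\epsilon/4$ retains norm at least $\epsilon/(4\beta)$ after any $k$ coordinates are deleted. Otherwise the triangle inequality gives $\|Yv\|\ge3\epsilon/4-\epsilon/4$.

**Property (R2).** First let $h_0=\lceil\sqrt n\rceil$ and $\epsilon_0=n^{-2}$. By decoupling and Lemma 4(i), the probability that some $(n-m)\times h_0$ submatrix has smallest singular value at most $\epsilon_0$ is at most

$$d^{h_0}\binom nm n^{h_0}(1-p)^{n-m-h_0}\le e^{-cn},$$

provided $c_0$ is small enough in terms of $p$. Exclude this event.

Now let $\epsilon_1=1/(4\beta n^4)$, and suppose an $(n-m)\times4m$ submatrix $Y$ has smallest singular value at most $\epsilon_1$. The decoupled unit vector $W$ satisfies $\|YW\|\le n\epsilon_1\le\epsilon_0/4$. By spreading, $W$ meets the hypothesis of Lemma 4(ii) with $h=1$, $k=h_0$ and $\gamma=1/(4\beta n^3)$. Given such a $W$, each remaining row satisfies its constraint with probability at most $Cn^{-1/4}$. The total probability is at most

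$$d^{4m}\,4^n\,(Cn^{-1/4})^{n-5m}\le e^{-n},$$

provided $c_0\le1/(40a)$. This proves (R2).

**Property (R4).** Apply decoupling to the $2m\times m$ matrices $(X_F^R)^\top$, with $k=D_0$ and $\epsilon=n^{-2}$. By Lemma 4(i), the failure probability is at most $8^n(1-p)^{D_0m}$. This is at most $e^{-n}$ for a large constant $D_0$.

**Property (R3).** We use the distance argument of Rudelson and Vershynin [12]. Assume that the bound just proved for (R2) holds for both $X$ and $X^\top$, and put $\gamma=\epsilon_1/(4\beta n)$. Let $z_j$ be a unit vector orthogonal to all columns other than $X_j$, chosen as a function of those columns. By spreading, $z_j$ meets the hypothesis of Lemma 4(ii) with $h=1$ and $k=4m$. The probability that $z_j$ meets this hypothesis and $|\langle z_j,X_j\rangle|\le\gamma$ is at most $Cn^{-1/2}$.

Suppose $\|Xv\|\le\gamma^2$ for a unit vector $v$. By spreading, at least $4m$ coordinates satisfy $|v_j|\ge\gamma$, and each of them has $|\langle z_j,X_j\rangle|\le\gamma$. By Markov's inequality, this has probability at most $Cn^{-1/2}$.

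Alternatively, return to the original $d\le n$ columns. By Lemma 4(i), a column is at distance less than $1/n$ from the span of the others with probability at most $(1-p)^{n-d}$. If no column is that close, then $s_d(X)\ge n^{-3/2}$. Taking the better of the two estimates completes the proof. ∎

## 7 Cutting the path

Fix a generic, weakly or strongly $\kappa$-regular matrix $Z$. In this section $w$, $r$ and $u$ refer to the Lasso for $(Z,y)$. By Lemma 1, $r$ never vanishes.

Let $\Lambda$ be the set of *admissible* values of $\lambda$. In the strong case, $\Lambda=(0,\infty)$. In the weak case, $\Lambda$ consists of the values where $w[\lambda]$ has fewer than $\ell$ nonzero entries. In both cases it is closed in $(0,\infty)$.

Let $\mu$ be the law of a vector $x\in\mathbb R^n$ whose coordinates are independent, satisfy (2) with $\sigma=1$, and have densities. No estimate will depend on these densities, and Section 8 removes them. For a compact interval $I\subset(0,\infty)$, define

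$$f_x(\lambda)=\langle x,r[\lambda]\rangle-\lambda,\qquad E(I)=\{x:\ \|x\|\le\kappa\text{ and }f_x\text{ has a zero in }I\cap\Lambda\}.$$

**Lemma 5 (Cutting).** Every compact interval in $(0,\infty)$ can be divided into at most $\kappa^C$ closed intervals $I$ with $\mu(E(I))\le1/(4n^a)$.

Let $F(I)$ be the set of $j$ for which $w_j$ is nonzero and of constant sign on $I\cap\Lambda$. Call a closed subinterval $I'\subseteq I$ *good* if

$$\mu(E(I'))\le3\eta\,\mu(E(I))\qquad\text{or}\qquad|F(I')|\ge|F(I)|+\ell.$$

Subintervals of good intervals are good.

**Lemma 6 (One round).** If $\mu(E(I))>1/(4n^a)$, then $I$ can be divided into at most $\kappa^C$ good intervals.

Lemma 5 follows by applying Lemma 6 recursively. Along a nested sequence of intervals, $E$ shrinks and $F$ grows. Before the recursion stops, the first alternative can occur at most $2aD$ times and the second at most $n/\ell$ times. Hence the depth is bounded by a constant.

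The rest of this section proves Lemma 6.

**Local units.** Since $\mu\{f_x(t)=0\}=0$ for each $t$, every point of $I$ has a good neighborhood. By compactness, there is a finite division of $I$ into good intervals. Take one, $I_1,\dots,I_M$, with $M$ minimal. We may assume $M\ge2$.

The union of two consecutive intervals is not good, so it meets $\Lambda$. Pick one admissible point in each union $I_{4i+1}\cup I_{4i+2}$. This gives a set $T\subset I\cap\Lambda$ such that

$$|T|\ge(M-1)/4,\qquad\text{and no interval between two points of }T\text{ is good.} \tag{4}$$

We must show that $|T|\le\kappa^C$.

Let $\nu=\mu(\,\cdot\mid E(I))$. For $t\in T$, choose $e_1(t)>0$ with $\nu\{|f_x(t)|\le e_1(t)\}=\eta$. Let $e_2(t)$ be the $\ell$-th largest of the numbers $|w_j[t]|$ with $j\notin F(I)$, or zero if there are fewer than $\ell$ such indices. Put $e(t)=\max\{e_1(t),e_2(t)\}$ and

$$\omega_t=\frac{w[t]}{e(t)},\qquad v_t=\frac{r[t]}{e(t)},\qquad\tau_t=\frac t{e(t)},\qquad B_t=\{x:|\langle x,v_t\rangle-\tau_t|\le1\}.$$

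Then $\nu(B_t)\ge\eta$. Also, fewer than $\ell$ coordinates of $\omega_t$ outside $F(I)$ exceed one in absolute value.

**Lemma 7 (Low dimension).** There are a set $T'\subseteq T$ with $|T'|\ge2^{-D^2}|T|/n$ and a subspace $V$ of dimension less than $D$ such that $\operatorname{dist}(\omega_t,V)\le\kappa^7$ for all $t\in T'$.

*Proof.* Put $\eta_i=2^{-i}\eta$, $T_0=T$, $\Omega_0=E(I)$ and $V_0=\{0\}$. We construct decreasing sets $T_i$ and $\Omega_i$ such that $\nu(B_t\mid\Omega_i)\ge\eta_i$ for all $t\in T_i$.

At step $i$, scan $T_{i-1}$ in order of decreasing $\operatorname{dist}(\omega_t,V_{i-1})$, and build disjoint cells inside $\Omega_{i-1}$ as follows.

- If the part of $B_t\cap\Omega_{i-1}$ outside the existing cells has measure at least $\eta_i\nu(\Omega_{i-1})$, make it a new cell. Call $t$ its founder, and assign $t$ to it.
- Otherwise, the part inside the existing cells has measure greater than $\eta_i\nu(\Omega_{i-1})$. So $B_t$ fills at least an $\eta_i$ fraction of some existing cell. Assign $t$ to that cell.

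There are at most $1/\eta_i$ cells. Let $\Omega_i$ be the cell with the most assigned points, $T_i$ those points, and $t_i$ its founder. Put $V_i=V_{i-1}+\operatorname{span}(\omega_{t_i})$ and $\rho_i=\operatorname{dist}(\omega_{t_i},V_{i-1})$. Then

$$|T_i|\ge\eta_i|T_{i-1}|,\qquad\nu(\Omega_i)\ge\eta_i\nu(\Omega_{i-1}),\qquad\Omega_i\subseteq B_{t_i}.$$

By the scanning order, $\operatorname{dist}(\omega_t,V_{i-1})\le\rho_i$ for all $t\in T_i$. It now suffices to prove $\rho_D\le\kappa^7$, since we can then take $T'=T_D$ and $V=V_{D-1}$.

Suppose $\rho_D>\kappa^7$. Gram–Schmidt writes $[\omega_{t_1},\dots,\omega_{t_D}]=Q\operatorname{diag}(\rho_i)U$, where $Q$ has orthonormal columns. The $\rho_i$ are nonincreasing, and $U$ is unit upper triangular with entries in $[-1,1]$. Hence $\|U^{-1}\|\le2^D$, and

$$\Big\|\sum_i\xi_i\omega_{t_i}\Big\|\ge\kappa^6\|\xi\|\qquad\text{for all }\xi\in\mathbb R^D. \tag{5}$$

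Let $A=[v_{t_1},\dots,v_{t_D}]$. Every $x\in\Omega_D$ satisfies $\|A^\top x-(\tau_{t_i})_i\|\le\sqrt D$, and $\mu(\Omega_D)\ge2^{-D^2-2}n^{-a-1}$. Lemma 4(ii) with $h=q$ and $k=m$ would bound this probability by $Cn^{-a-3/2}$, so its hypothesis fails. Thus there are a set $R$ of $m$ rows and a subspace of dimension $D-q+1=D_0+2$ on which

$$\|A^{-R}\xi\|\le n\sqrt D\,\|\xi\|\le\kappa^2\|\xi\|. \tag{6}$$

Impose the two further conditions $\sum_i\xi_i/e(t_i)=0$ and $\sum_i\xi_i\tau_{t_i}=0$. A subspace of dimension at least $D_0$ remains. Let $\xi$ be a unit vector in it, and write $\omega=\sum_i\xi_i\omega_{t_i}$ and $F=F(I)$. The two conditions give, respectively,

$$A\xi=-Z\omega\qquad\text{and}\qquad Z_F^\top A\xi=0.$$

The second identity holds because $Z_F^\top v_t$ is $\tau_t$ times a sign vector that does not depend on $t$.

*Case $|F|\le2m$.* Let $S$ consist of $F$ and all coordinates where some $\omega_{t_i}$ exceeds one in absolute value. Then $|S|\le2m+D\ell\le3m$. The part of $\omega$ outside $S$ has norm at most $\sqrt{Dn^a}\le\kappa$. By (6) and (R1), $\|Z_S^{-R}\omega_S\|\le2\kappa^2$. By (R2), $\|\omega\|\le3\kappa^3$, which contradicts (5).

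*Case $|F|>2m$.* This occurs only in the strong case. By (5) and (R3), $\|A\xi\|\ge\kappa^5$. So $z=A^R\xi$ has norm at least $\kappa^4$. Since $Z_F^\top A\xi=0$, (6) gives

$$\|(Z_F^R)^\top z\|\le\kappa^3\le\|z\|/\kappa.$$

The map $\xi\mapsto z$ is injective, so this inequality holds on a $D_0$-dimensional subspace. This contradicts (R4). ∎

**Coupling the solutions.** For $t\in T'$, write $\omega_t=\bar\omega_t+\varepsilon_t$ with $\bar\omega_t\in V$ and $\|\varepsilon_t\|\le\kappa^7$. Set

$$\zeta_t=(\bar\omega_t,\ 1/e(t),\ \tau_t)\in V\times\mathbb R^2,\qquad\bar v_t=y/e(t)-Z\bar\omega_t.$$

Then $v_t=\bar v_t-Z\varepsilon_t$. Let $\omega_{t\iota}=w_\iota[t]/e(t)$ and $u_{t\iota}=u_\iota[t]/e(t)$ be the normalized weights and slacks. Their low-dimensional approximations are

$$\bar\omega_{t\iota}=(\pm\bar\omega_{tj})_+,\qquad\bar u_{t\iota}=\tau_t-\langle Z_\iota,\bar v_t\rangle.$$

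The errors $\varepsilon_{t\iota}=\omega_{t\iota}-\bar\omega_{t\iota}$ and $u_{t\iota}-\bar u_{t\iota}=\langle Z_\iota,Z\varepsilon_t\rangle$ are at most $H=\kappa^9$ in absolute value. Moreover, $\sum_\iota\varepsilon_{t\iota}Z_\iota=Z\varepsilon_t$.

The quantities $\bar\omega_{tj}$ and $\bar u_{t\iota}$ are linear functions of $\zeta_t$. Compare each of them with every multiple of $\gamma=\kappa^{-15}$ in $[-2H,2H]$. Call two points of $T'$ *equivalent* if each quantity exceeds the same thresholds at both. By (1), there are at most $\kappa^C$ classes.

For two equivalent points, each of these quantities either changes by at most $\gamma$, or has the same sign and absolute value greater than $H+1$ at both.

**Lemma 8 (Straightness).** Let $t,t'$ be equivalent. Then $\|Z(\varepsilon_t-\varepsilon_{t'})\|\le\kappa^{-2}$. For $\lambda=(1-\vartheta)t+\vartheta t'$ with $\vartheta\in[0,1]$, let a tilde denote the corresponding convex combination of the values at $t$ and $t'$. Then

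$$\|r[\lambda]-\tilde r\|\le\tilde e/(2\kappa^2). \tag{7}$$

*Proof.* Let $\Delta$ denote the difference between the values at the two points. We claim that for every $\iota$,

$$\big|\Delta\omega_\iota\,\Delta u_\iota-\Delta\varepsilon_\iota\,\langle Z_\iota,Z\Delta\varepsilon\rangle\big|\le5H\gamma. \tag{8}$$

Since $\bar\omega_\iota\ge0$ and $\bar u_\iota\ge-H$, each of these either changes by at most $\gamma$ or exceeds $H+1$ at both points. If both change by at most $\gamma$, expanding the product gives (8).

Suppose $\bar\omega_\iota>H+1$ at both points. Then $\omega_\iota>0$, and hence $u_\iota=0$, at both. So the first product in (8) is zero. Also $\bar u_\iota\le H$, so $|\langle Z_\iota,Z\Delta\varepsilon\rangle|=|\Delta\bar u_\iota|\le\gamma$. This gives (8). If instead $\bar u_\iota>H+1$ at both points, the same reasoning gives $\Delta\omega_\iota=0$ and $|\Delta\varepsilon_\iota|\le\gamma$, and (8) again follows.

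By complementarity, $\sum_\iota\Delta\omega_\iota\Delta u_\iota=-\Gamma$, where

$$\Gamma=\sum_\iota(\omega_{t\iota}u_{t'\iota}+\omega_{t'\iota}u_{t\iota})\ge0.$$

The second products in (8) sum to $\|Z\Delta\varepsilon\|^2$. Therefore

$$\Gamma+\|Z\Delta\varepsilon\|^2\le10n^aH\gamma\le\kappa^{-4}.$$

This proves the first assertion. For the second, interpolate the signed weights and slacks and use Lemma 1:

$$\|r[\lambda]-\tilde r\|^2=\sum_\iota(\tilde w_\iota-w_\iota[\lambda])(\tilde u_\iota-u_\iota[\lambda])\le\sum_\iota\tilde w_\iota\tilde u_\iota=\vartheta(1-\vartheta)e(t)e(t')\,\Gamma\le\frac{\tilde e^2\,\Gamma}4.\qquad∎$$

**Counting the points in a class.** Consider a class with $k\ge2$ points.

First, no point $t$ of the class has $e(t)=e_2(t)$. Such a point can exist only in the strong case, and it has $\ell$ indices $j\notin F(I)$ with $|\omega_{tj}|\ge1$. Let $t'$ be another point of the class. Lemma 8 and (R3) give $\|\varepsilon_t-\varepsilon_{t'}\|\le1/\kappa$. By equivalence, each such $\omega_{t'j}$ has the sign of $\omega_{tj}$ and absolute value at least $1/2$. So $|\tilde w_j|\ge\tilde e/2$ between the two points. On the other hand, (7) and (R3) give $\|w[\lambda]-\tilde w\|\le\tilde e/(2\kappa)$. These $\ell$ weights therefore keep their signs, and the interval between $t$ and $t'$ is good. This contradicts (4).

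Hence $\nu(B_t)=\eta$ throughout the class. Take two of its points $t<t'$. By (4),

$$\nu\big(E([t,t'])\setminus(B_t\cup B_{t'})\big)>\eta.$$

For $x$ in this set, $f_x(t)$ and $f_x(t')$ have opposite signs. Indeed, if their signs agreed, then $|\tilde f_x|>\tilde e$. By (7) and $\|x\|\le\kappa$, the function $f_x$ would then have no zero in $[t,t']$.

Fix a point $t^*$ of the class. For each $x$, the expression

$$g_x(\zeta_t)=\langle x,\bar v_t-Z\varepsilon_{t^*}\rangle-\tau_t$$

defines an affine function on $V\times\mathbb R^2$. When $\|x\|\le\kappa$, Lemma 8 shows that $g_x(\zeta_t)$ differs from $f_x(t)/e(t)$ by at most $1/\kappa$. The two have the same sign if also $x\notin B_t$. So for $x\sim\nu$, the function $g_x$ separates any given pair of points of the class with probability greater than $\eta$.

We finish with Dudley's packing argument [3]. Draw $N=\lceil2\eta^{-1}\ln k\rceil$ independent vectors from $\nu$. With positive probability they separate every pair. By (1), $k\le(N+1)^{D+1}$. Since $\eta^{-1}\le n$, this implies $k\le n^{2D+2}$.

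There are at most $\kappa^C$ classes, so $|T'|\le\kappa^C$. Lemma 7 and (4) now give $M\le\kappa^C$. This proves Lemma 6. ∎

## 8 Proof of Theorem 4

We treat the two cases together, and "regular" means weakly or strongly $\kappa$-regular as appropriate.

First suppose that the entries have densities. For $J\subseteq[d]$, let $N_J$ be the number of admissible knots for $(X_J,y)$. Define

$$\Phi=\max_J\ \mathbb E\big[N_J\,\mathbf 1\{X_J\text{ regular}\}\big].$$

This is finite by Lemma 2.

At a knot $\lambda$, some weight $w_j$ vanishes but is nonzero at points arbitrarily close to $\lambda$. By continuity, $|\langle X_j,r[\lambda]\rangle|=\lambda$. Since $w_j[\lambda]=0$, the vector $w[\lambda]$ also solves the problem for $Z=X_{J\setminus j}$. So every admissible knot for $X_J$ is an admissible zero of $f_x$ for some $Z=X_{J\setminus j}$ and $x=\pm X_j$. If $X_J$ is regular, then $Z$ is regular and $\|x\|\le\kappa$.

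Condition on a regular $Z$. Apply Lemma 5 to a compact interval, and cut further at the admissible knots of $Z$. This gives at most $\kappa^C+N_{J\setminus j}$ pieces, all independent of $x$.

If the interior of a piece meets $\Lambda$, then $r$ is affine on that piece. This is because the nearest knots to an admissible point that is not a knot are admissible too. Almost surely, $f_x$ is nonzero at all endpoints, so it has at most one admissible zero in each piece. Letting the compact interval increase to $(0,\infty)$, we see that the expected number of admissible zeros, on the event $\|x\|\le\kappa$, is at most

$$\frac{\kappa^C+N_{J\setminus j}}{4n^a}.$$

Summing over $j$ and the two signs gives $\Phi\le(\kappa^C+\Phi)/2$. Hence $\Phi\le\kappa^C$.

For general $X$, let $X^\epsilon=X+\epsilon U$, where $U$ has independent uniform entries in $[-1,1]$ and is independent of $X$. The entries of $X^\epsilon$ have densities and still satisfy (2). If $X$ is $\kappa$-regular, then $X^\epsilon$ is $2\kappa$-regular for all small $\epsilon$. Also $r^\epsilon[\lambda]\to r[\lambda]$ for each $\lambda$, since the solutions are bounded and their limit points are optimal for $X$.

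Choose interior points $\lambda_1<\dots<\lambda_M$, one in each segment being counted. In the weak case, choose points with fewer than $\ell$ active variables. Strict slack inequalities persist, so these points are admissible for $X^\epsilon$ when $\epsilon$ is small.

The function $r$ is not affine on $[\lambda_i,\lambda_{i+1}]$, and hence neither is $r^\epsilon$ for small $\epsilon$. So $X^\epsilon$ has a knot in $[\lambda_i,\lambda_{i+1})$, and the first such knot is admissible. Thus $X^\epsilon$ has at least $M-1$ admissible knots. Fatou's lemma along a sequence $\epsilon\to0$ completes the proof. ∎

## 9 Proof of Theorem 3

### Few bits do not suffice

We build a long path on a small number of rows and then replicate its columns. The first step iterates a sawtooth, in the spirit of deformed products [1] and their use for regularization paths [5].

Put $\rho=d/n$, $L=\lfloor(\log_2\rho)/(6b)\rfloor$ and $k=\lfloor\rho^{1/3}\rfloor$. We use the parameter $s=1/\lambda\in[2,3]$. The vector $\theta(s)=s\,r[1/s]$ is affine in $s$ exactly where $r$ is affine in $\lambda$.

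**A long path in dimension $2L+1$.** Let $g$ interpolate linearly between the values $g(i/k)=i\bmod2$ for $0\le i\le k$, and be constant on each side of $[0,1]$. Let

$$\chi(z)=2k\sum_{i=0}^k(z-i/k)_+.$$

Both $\chi+g$ and $\chi-g$ are convex, with at most $k+2$ affine pieces. Put $\gamma=1/(100k^2)$, and define

$$g_l(z)=\gamma^lg(z/\gamma^{l-1}),\qquad\chi_l(z)=\gamma^l\chi(z/\gamma^{l-1}).$$

Their Lipschitz constants sum to at most $1/20$.

In coordinates $(z_0,\dots,z_L,h_1,\dots,h_L)$, let $Q$ be the set defined by

$$h_l+\psi_l\le1,\qquad\text{where }\psi_l=|z_l-g_l(z_{l-1})|+\chi_l(z_{l-1}),\qquad l=1,\dots,L.$$

Each $\psi_l$ is convex and vanishes at the origin. So $Q=\{\theta:\langle A_i,\theta\rangle\le1\text{ for all }i\}$ for at most $2L(k+2)$ vectors $A_i$. Each constraint has the form

$$(h_l\pm z_l+\alpha z_{l-1})/(1+\beta)\le1,\qquad|\alpha|\le1/20,\quad\beta\ge0.$$

Let $y_0$ have $z_0=1/3$, all other $z_l=0$, and all $h_l=1$. The projection $\theta_0(s)$ of $sy_0$ onto $Q$ has $h_l=1-\psi_l$, and its $z$-coordinates minimize

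$$\tfrac12\sum_{l\ge1}m_l^2+\tfrac12(z_0-s/3)^2+\tfrac12\sum_{l\ge1}z_l^2,\qquad\text{where }m_l=s-1+\psi_l.$$

We claim that $z_l=g_l(z_{l-1})$ for every $l\ge1$. Otherwise, take the largest $l$ for which the discrepancy $u=|z_l-g_l(z_{l-1})|$ is positive. Then $m_l\ge1+u$. If $l<L$, we also have $m_{l+1}\le2+(u+\gamma)/20\le3m_l$. Moving $z_l$ toward $g_l(z_{l-1})\in[0,\gamma]$ changes the objective at a rate of at most $-m_l+3m_l/20+\gamma<0$, a contradiction.

Varying $z_0$ gives $|z_0-s/3|\le m_1/20\le(2+|z_0|/20)/20$, and hence $|z_0-s/3|<0.11$. So $z_0$ traverses $[0.78,0.89]$ continuously as $s$ runs over $[2,3]$. Now $z_L=\gamma^Lg^{\circ L}(z_0)$, and the $L$-fold iterate $g^{\circ L}$ alternates between $0$ and $1$ at the multiples of $k^{-L}$. Thus $z_L$ changes direction at least $k^L/10$ times, and $\theta_0$ has at least

$$k^L/10=n^{\Omega_\epsilon((\log n)/b)}$$

breakpoints. Along this path, $0<z_0<1.11$, and for $l\ge1$ we have $0\le z_l\le\gamma^l$ and $0.9\le h_l\le1$. Consequently,

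$$\theta_0\ge0,\qquad\|\theta_0\|_1\le L+2,\qquad0\le\langle A_i,\theta_0\rangle\le1. \tag{9}$$

**Replication defeats the noise.** Let $y=(y_0,0)\in\mathbb R^n$. Divide the $d$ columns as evenly as possible among the vectors $A_i$. Give each column of group $i$ the mean $(A_i-\sigma\mathbf 1,0)$.

Call a column *lucky* if its first $2L+1$ noise entries all equal $\sigma$. This has probability at least $2^{-3bL}\ge\rho^{-1/2}$. A group has $\Omega(n\rho^{1/6}/\log\rho)$ lucky columns in expectation. By Chernoff's bound, every group has at least $4n$ of them with probability $1-e^{-\Omega(n)}$.

A lucky column has the form $(A_i,G')$, and the vectors $G'$ are independent and symmetric. Following Wendel [19], condition on $4n$ of them up to sign. By (1), their convex hull misses the origin with probability at most $2^{-4n}\sum_{i\le n}\binom{4n}i\le e^{-n/2}$.

So with probability $1-e^{-\Omega(n)}$, every $(A_i,0)$ is a convex combination of columns of $X$. On this event,

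$$\mathcal K=\{\theta:\|X^\top\theta\|_\infty\le1\}\subseteq Q\times\mathbb R^{n-2L-1}.$$

The projection of $sy$ onto the larger set is $(\theta_0(s),0)$. By (9), its inner product with every column lies in $[-2\sigma(L+2),1]\subseteq[-1,1]$. It therefore belongs to $\mathcal K$, and is also the projection onto $\mathcal K$. Lemma 1 proves part (a). ∎

These breakpoints survive a sufficiently small additional continuous perturbation. After such a perturbation, the solution is unique and every active set has at most $n$ elements [18]. Hence $cn$ cannot be replaced by $n$ in Theorem 2.

### Logarithmically many bits suffice

Let $\theta(s)$ be the projection of $sy$ onto a polyhedron containing the origin. Then $\|\theta'\|^2\le\langle y,\theta'\rangle$, and

$$\langle Sy-\theta(S),\ \theta(s)-\theta(S)\rangle\le0.$$

These inequalities imply $\|\theta(s)\|\ge\|\theta(S)\|$ for $s\ge S$. They also bound the length $\mathcal L$ of the curve on $[S,2S]$:

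$$\mathcal L^2\le S\int_S^{2S}\|\theta'\|^2\,ds\le\langle\theta(S),\theta(2S)-\theta(S)\rangle\le\|\theta(S)\|\,\mathcal L.$$

Thus $\mathcal L\le\|\theta(S)\|$.

Pass to $X^\epsilon$ with $\epsilon\le1$, as in Section 8. Each column $x$ has norm at most $4\sqrt n$. Each entry lies in a given interval of length $z$ with probability at most $z/(2\sigma)+2^{-b}$.

Consider an affine piece of the path without $x$, of length $l$ and starting at $\theta$. If the hyperplane $\langle x,\cdot\rangle=1$ meets this piece, then $|\langle x,\theta\rangle-1|\le4\sqrt n\,l$. Some coordinate of $\theta$ is at least $\|\theta\|/\sqrt n$ in absolute value. Conditioning on the other coordinates of $x$ bounds the probability by

$$\frac{4nl}{\sigma\|\theta(S)\|}+2^{-b}.$$

Let $\Phi$ be the largest expected number of knots in the window, over all subsets of columns. The counting argument of Section 8 gives

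$$\Phi\le2d\big(4n/\sigma+2^{-b}(\Phi+1)\big).$$

For $2^b\ge4d$, this yields $\Phi\le16nd/\sigma+1$. Letting $\epsilon\to0$ proves part (b). ∎

## 10 Conclusions

The polynomial smoothed complexity of the Lasso does not depend on Gaussian noise, or on the existence of a density. One random bit per entry suffices for the entire path when $n\ge d$, and for all segments with at most $cn$ active variables when $d$ is polynomial in $n$. For dense solutions in high dimension, the resolution of the noise matters, and logarithmically many bits are needed.

Three questions remain open. We have not optimized the exponent in Theorem 1, and its true value is unknown. We do not determine the complexity of the entire path under sign noise when $n<d\le n^{1+o(1)}$. Finally, as in [8], the target is fixed independently of the noise, so targets generated from the perturbed design need a further argument.

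## References

[1] N. Amenta and G. M. Ziegler. Deformed products and maximal shadows of polytopes. *Contemporary Mathematics* 223, 1999.

[2] B. Chazelle and J. Friedman. A deterministic view of random sampling and its use in geometry. *Combinatorica* 10, 1990.

[3] R. M. Dudley. Central limit theorems for empirical measures. *Annals of Probability* 6, 1978.

[4] B. Efron, T. Hastie, I. Johnstone and R. Tibshirani. Least angle regression. *Annals of Statistics* 32, 2004.

[5] B. Gärtner, M. Jaggi and C. Maria. An exponential lower bound on the complexity of regularization paths. arXiv:0903.4817.

[6] G. Halász. Estimates for the concentration function of combinatorial number theory and probability. *Periodica Mathematica Hungarica* 8, 1977.

[7] J. Komlós. On the determinant of (0,1) matrices. *Studia Scientiarum Mathematicarum Hungarica* 2, 1967.

[8] Y. Li and Y. Singer. The well-tempered Lasso. *ICML*, 2018. arXiv:1806.03190.

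[9] J. Mairal and B. Yu. Complexity analysis of the Lasso regularization path. *ICML*, 2012.

[10] A. M. Odlyzko. On subspaces spanned by random selections of ±1 vectors. *Journal of Combinatorial Theory A* 47, 1988.

[11] M. R. Osborne, B. Presnell and B. A. Turlach. A new approach to variable selection in least squares problems. *IMA Journal of Numerical Analysis* 20, 2000.

[12] M. Rudelson and R. Vershynin. The Littlewood–Offord problem and invertibility of random matrices. *Advances in Mathematics* 218, 2008.

[13] D. Sharma. Computational complexity of data-driven configuration for integer programming, clustering, and learning algorithms. arXiv:2611.41887, 2026.

[14] D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. *Journal of the ACM* 51, 2004.

[15] T. Tao and V. Vu. The condition number of a randomly perturbed matrix. *STOC*, 2007. arXiv:math/0703307.

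[16] T. Tao and V. Vu. Smooth analysis of the condition number and the least singular value. *Mathematics of Computation* 79, 2010.

[17] R. Tibshirani. Regression shrinkage and selection via the lasso. *Journal of the Royal Statistical Society B* 58, 1996.

[18] R. J. Tibshirani. The lasso problem and uniqueness. *Electronic Journal of Statistics* 7, 2013.

[19] J. G. Wendel. A problem in geometric probability. *Mathematica Scandinavica* 11, 1962.
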